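# Quantum non-demolition Faraday microscopy by focusing the atoms

Claude

*Autonomous unpublished manuscript*

**Abstract.** We show theoretically that a Faraday quantum gas microscope with coherent light can approach an ideal quantum non-demolition measurement of all site occupations, without cooling, a cavity or squeezed light. The lattice is modulated so that every Wannier function is focused while the probe is on and restored afterwards. For non-interacting atoms that scatter independently, we prove that the error can be made arbitrarily small at any nonzero lattice depth, numerical aperture and detection efficiency. If the atoms must stay below the lattice barrier, we find the optimal disturbance in a deep lattice. It is $\pi^2/4$ times the ratio of the nominal recoil energy to the depth $V$, summed over the axes. This replaces the Lamb–Dicke scaling $V^{-1/2}$ by $V^{-1}$, and is reached by intensity modulation in polynomial time.

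---

A quantum gas microscope records the occupation of each site of an optical lattice [1,2]. An ideal quantum non-demolition (QND) version would also leave each atom in its original Wannier state, so that the many-body evolution could continue. Photon recoil is the obstacle, and existing microscopes rely on deep lattices and usually on laser cooling.

Yamamoto *et al.* [3] resolved single Yb atoms through their Faraday rotation and proposed this as a route to QND imaging, although their atoms still had to be cooled. Okuno *et al.* [4] then showed that shot noise prevents a standard dispersive measurement from detecting an atom with negligible scattering (see also [5]). They proposed two remedies: tight confinement in a magic-wavelength lattice, and a scanning microscope with squeezed light. Other approaches use cavities [6,7], ancilla atoms [8], or recooling after the image [9]. Recently, coherent excitation has halved the heating per photon [10]. In a static trap of frequency $\omega$, such a reduction changes only the prefactor of the Lamb–Dicke excitation probability, which scales as $1/\omega\propto V^{-1/2}$.

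The recoil-free fraction of the scattered light, however, is set by the instantaneous size of the wave packet and not by the trap, as Fedoseev *et al.* demonstrated [11]. Trap modulation can reduce this size [12–14], although anharmonicity distorts the squeezed state [15]. The closest proposal known to us is that of Trautmann, Alber and Leuchs [16], who squeeze a harmonically trapped atom to improve the absorption of one photon. Probing at selected instants goes back to stroboscopic QND measurement [17].

In this paper, we use focusing to construct a QND measurement of the whole occupation pattern, treating the sinusoidal potential with all its bands. We prove that recoil imposes no limit at any lattice depth, and we determine the sharp limit for atoms that remain trapped. To our knowledge both results are new. The number of scattered photons stays large, so there is no conflict with Refs. [4,5].

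We set $\hbar=1$ and consider at most $N$ non-interacting bosons or fermions. Each has the Hamiltonian

$$
H(t)=\sum_{i=x,y,z}H_i(t),\qquad H_i=\frac{p_i^2}{2m}+V_i(t)\sin^2\frac{\pi[x_i-X_i(t)]}{a_i}. \tag{1}
$$

The depths $0\le V_i(t)\le V_i$ and the positions $X_i(t)$ are piecewise continuous controls. Initially the atoms are in any state built from the lowest-band Wannier functions $w_R$ of a finite set $S$ of sites in the focal plane. Atom number is superselected, and internal states are spectators.

A plane-wave probe travels along $z$, and each atom scatters it at a bounded rate $\gamma(t)$. The dose is $n=\int\gamma\,dt$ photons per atom. We use the Markovian model of weakly excited independent scatterers, in which the atoms couple to the outgoing field through

$$
\sqrt\gamma\,L(q),\qquad L(q)=\sum_a e^{-iq\cdot x_a}. \tag{2}
$$

The momentum transfer $q$ is distributed according to the normalized dipole pattern $\mu$. With the induced dipole along $y$, the mean recoil energies $E_i=\langle q_i^2\rangle/2m$ are $(2/5,\,1/5,\,7/5)E_r$, where $E_r$ is the recoil energy of a probe photon.

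The detection is that of Ref. [3]: an analyzer at $\pi/4$ and a photon-counting camera, which we take to have fine pixels. Point atoms with occupations $\nu=(\nu_R)$ give the image

$$
I_\nu(r)\propto\Big[1+\sum_R\nu_R\,g(r-R)\Big]^2, \tag{3}
$$

where $g$ is the real, band-limited amplitude point spread function.

Our target is the ideal (Lüders) measurement

$$
\rho\mapsto\sum_\nu\Lambda_\nu\rho\Lambda_\nu\otimes|\nu\rangle\langle\nu|, \tag{4}
$$

where $\Lambda_\nu$ projects onto the lowest-band states with pattern $\nu$. We define the error $\mathcal E$ as the largest trace distance between the actual output and Eq. (4), including inputs entangled with a reference. It accounts for wrong readings, band excitation, hopping and loss together.

The imaging sequence is as follows. Choose a smooth, normalized product wave function $f$, even in each coordinate and supported inside one cell, and let $f_R$ be its translates.

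1. Focus the atoms with a lattice waveform $F$ that maps $w_R$ to $f_R$.
2. Repeat $M$ times: apply a randomly chosen waveform $B$, then a flash of dose $n/M$. The average of $B$ is the projector onto the focused states.
3. Defocus with a waveform $F'$ that maps $f_R$ to $w_R$.

The random step suppresses the spreading of the packets. It also removes coherent radiation-pressure excitation, which would otherwise grow as $n^2$. It acts like Zeno dynamics produced by phase kicks [18]. Nothing depends on the measurement record.

The relevant property of $f$ is its inelastic fraction,

$$
d[f]=\int\big(1-|\phi(q)|^2\big)\,d\mu,\qquad \phi(q)=\int|f|^2e^{-iq\cdot x}\,dx. \tag{5}
$$

In Supplemental Material S1 we show that an $N$-atom Fock state is recovered with probability at least $e^{-Nnd}-O(\Delta)$, and that

$$
\mathcal E\le\sqrt{1-e^{-Nnd}+O(\Delta)}+\sqrt{2\epsilon_n}. \tag{6}
$$

Here $\Delta$ collects the errors due to imperfect waveforms and finite $M$. The probability $\epsilon_n$ of misreading the pattern falls exponentially with $n$, uniformly for narrow $f$. The dose thus controls the second term, while the width of $f$ controls the first.

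It remains to find how narrow $f$ can be. A sinusoidal well is an imperfect lens. Moreover, the waveform must work at all quasimomenta simultaneously and with the correct phases, or the atom will spread to other sites. In S2 we overcome both problems by using slow Bloch oscillations to reverse the lattice evolution. This gives our first result.

**Theorem 1.** *Fix $N$ and $S$, and any nonzero maximal depths, maximal scattering rate, numerical aperture and detection efficiency. For every $\varepsilon>0$ there is an open-loop sequence of finite duration with $\mathcal E\le\varepsilon$.*

The lattice may therefore be as shallow as in the Hubbard regime, and the sites may be closer than the diffraction limit. The price is that the atoms pass through high bands, and the proof gives no useful bound on the duration.

We next require the atoms to stay in their wells. Let the depths grow in fixed ratios, $V_i=r_iV$ with $V\to\infty$, and let $1\le n=o(V)$. We allow the modulation to exceed $V_i$ by a vanishing fraction. We call a family of protocols *trapping* if the expected fraction of the dose delivered while $H_i(t)>V_i$, on any axis, tends to zero. Define

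$$
D_*=\frac{\pi^2}{4}\,n\sum_i\frac{E_i}{V_i}. \tag{7}
$$

**Theorem 2.** *Let $\delta>0$. The following hold for sufficiently large $V$.*

*(a) There is a trapping protocol, using only intensity modulation and lasting a time polynomial in $V$, that recovers every $N$-atom Fock state with probability at least $1-(1+\delta)ND_*$. Its error obeys $\mathcal E\le\sqrt{(1+\delta)ND_*}+\sqrt{2\epsilon_n}$.*

*(b) In every trapping family of open-loop protocols with dose $n$, randomized or not, a single atom fails to return to its Wannier state with probability at least $(1-\delta)D_*$.*

The proofs are in S3 and S4. The constant has a simple origin. A trapped atom has momentum below the escape value $P_i=\sqrt{2mV_i}$. The narrowest packet with this restriction has a cosine momentum amplitude and variance $\pi^2/(4P_i^2)$. The same optimization gives the factor $\pi$ in the Heisenberg limit of phase estimation [19].

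In a static lattice the excitation is $n\sum_iE_i/\omega_i$. Focusing replaces $\omega_i$ by $4V_i/\pi^2$, which does not depend on the lattice constant. The depth needed for a disturbance $D$ then scales as $n/D$ instead of $(n/D)^2$.

As an illustration, the Yb microscope of Ref. [20] has depths $k_B\times(300,300,250)\ \mu$K and frequencies $2\pi\times(300,300,15.7)$ kHz, with $E_r=k_B\times0.346\ \mu$K. The static formula gives 0.66 vibrational quanta per photon, whereas Eq. (7) gives 0.0065. The gain is about 8 in the plane and about 130 along the weak vertical axis. These numbers are evaluations of the leading-order formulas only.

The scope of these results is set by the model. We neglect collisions, multiple scattering, the finite excited-state lifetime, the beam envelopes and scattering of the lattice light. Collisions are suppressed for spin-polarized fermions, and in Theorem 2(a) for singly occupied sites. Spin is preserved only if the polarizability does not depend on it. The polynomial in Theorem 2(a) has a high degree, so an experiment would need faster waveforms, for example from optimal control [21]. Theorem 2(b) is the benchmark for such waveforms, but it does not cover feedback.

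In conclusion, within this model the site-resolved QND measurement envisaged in Ref. [3] can be approached arbitrarily closely with coherent light and a camera, at any lattice depth. For atoms that stay trapped, the least possible disturbance is given asymptotically by Eq. (7).

# Supplemental Material

## Supplemental Material S1: Error of the imaging sequence

**State of the atoms and the light.** We label the atoms. All operations commute with permutations, so the result applies to either statistics. For a list of sites $\mathbf R=(R_1,\dots,R_N)$, let $w_{\mathbf R}$ and $f_{\mathbf R}$ be the product states. Let $\Pi$ project onto the span of all the $f_{\mathbf R}$, over the whole lattice. Each flash has a fixed rate $\gamma$ and duration $\tau=n/(\gamma M)$, and takes place in the static lattice, whose $N$-atom Hamiltonian we call $H$.

Set
$$
\ell(q)=\langle f_{\mathbf R}|L(q)|f_{\mathbf R}\rangle=\phi(q)\sum_ae^{-iq\cdot R_a}.
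$$
Let $|\alpha_{\mathbf R}\rangle$ be the coherent state of the scattered field with amplitude $\sqrt\gamma\,\ell(q)$ during the flashes. It depends only on the pattern $\nu$.

We record the random choices in a register with initial state $|s\rangle$, so that the whole sequence is an isometry $\mathcal V$. We compare it with
$$
\mathcal V_0w_{\mathbf R}=w_{\mathbf R}\otimes|\alpha_{\mathbf R}\rangle\otimes|s\rangle .
$$

Project the field of one flash onto this coherent state. The quantum stochastic Schrödinger equation [22] then gives the generator
$$
-iH+\gamma\int\Big(\ell^*L-\tfrac12|L|^2-\tfrac12|\ell|^2\Big)d\mu .
$$
The flash therefore acts on the atoms as the contraction

$$
K=e^{-\tau(iH+\gamma G)},\qquad G=\int\Big[\tfrac12|L-\ell|^2-i\,\mathrm{Im}(\ell^*L)\Big]d\mu. \tag{S1}
$$

The random choices are independent, so with $\bar B$ the average of $B$,

$$
\langle w_{\mathbf R},\alpha_{\mathbf R},s|\,\mathcal V=\langle w_{\mathbf R}|F'(K\bar B)^MF. \tag{S2}
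$$

Variances add in a product state, which gives $\langle f_{\mathbf R}|G|f_{\mathbf R}\rangle=Nd/2$. Both $H$ and $G$ are local, and distinct $f_{\mathbf R}$ have disjoint supports. Hence $A=iH-\gamma G^\dagger$ satisfies
$$
\Pi Af_{\mathbf R}=\lambda f_{\mathbf R},\qquad \lambda=i\langle f_{\mathbf R}|H|f_{\mathbf R}\rangle-\gamma Nd/2 ,
$$
and $\lambda$ does not depend on $\mathbf R$. Taylor's formula for the contraction $K^\dagger=e^{\tau A}$ gives
$$
\|\Pi K^\dagger f_{\mathbf R}-e^{\tau\lambda}f_{\mathbf R}\|\le\tfrac12\tau^2\big(\|A^2f_{\mathbf R}\|+|\lambda|^2\big).
$$

We telescope over the $M$ cycles. The adjoint of Eq. (S2) differs from $e^{M\tau\lambda}w_{\mathbf R}$ by at most

$$
\begin{aligned}
\Delta=\max_{\mathbf R}\Big\{&\|Fw_{\mathbf R}-f_{\mathbf R}\|+\|F'f_{\mathbf R}-w_{\mathbf R}\|\\
&+M\|(\bar B^\dagger-\Pi)K^\dagger f_{\mathbf R}\|+\frac{n^2}{2\gamma^2M}\big(\|A^2f_{\mathbf R}\|+|\lambda|^2\big)\Big\}.
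\end{aligned} \tag{S3}
$$

Overall phases of the waveforms can be absorbed into $|s\rangle$. On the finite-dimensional input space we obtain, up to a phase,

$$
\mathcal V_0^\dagger\mathcal V=e^{-Nnd/2}\,\mathbb 1+O(\Delta). \tag{S4}
$$

This proves the stated recovery probability. It also bounds the trace distance between the outputs of $\mathcal V$ and $\mathcal V_0$ by the first term of Eq. (6), for any reference system.

**Reading the pattern.** First take point atoms, $\phi=1$, and write $u_\nu=\sum_R\nu_Rg(r-R)$. This function is real analytic and vanishes at infinity. If two images agree on an open set, then
$$
(u_\nu-u_{\nu'})(2+u_\nu+u_{\nu'})=0
$$
everywhere. The second factor is nonzero at infinity, so $u_\nu=u_{\nu'}$. After a Fourier transform, the trigonometric polynomial $\sum_R(\nu_R-\nu'_R)e^{-iq\cdot R}$ vanishes on an open part of the pupil. Thus $\nu=\nu'$.

There are finitely many patterns, so finitely many pixels distinguish their mean counts. The means are continuous in $\phi$, and the distinction persists uniformly for narrow $f$. Under $\mathcal V_0$ the counts are independent Poisson variables with means proportional to $n$. The Bhattacharyya bound gives a maximum-likelihood error $\epsilon_n\le Ce^{-cn}$, with $c>0$ at any nonzero efficiency.

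Let $\{O_\nu\}$ be the resulting measurement on the field. Then $\langle\alpha_\nu|\sqrt{O_\nu}|\alpha_\nu\rangle\ge1-\epsilon_n$. The purified output of $\mathcal V_0$ followed by this measurement therefore has overlap at least $1-\epsilon_n$ with a purification of Eq. (4). The triangle inequality gives Eq. (6).

## Supplemental Material S2: Focusing in a lattice of any depth

We rescale each period to $2\pi$, so that $H_i=c_ip_i^2+u_i\cos(x_i-X_i)$ up to a constant, with $u_i$ bounded. Let $\mathcal S$ be the set of unitaries that are strong limits of available propagators, up to phases. It is closed under products and strong limits.

**Lemma.** *$\mathcal S$ contains every product $U_x\otimes U_y\otimes U_z$ of unitaries that commute with the lattice translations.*

The proof uses the Lie-algebraic method of ensemble control [23], with the quasimomentum as ensemble parameter. The required time reversal comes from dynamical localization [24].

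*Step 1: time reversal.* Consider one axis with $H=cp^2+u\cos x$ and $u>0$. All gaps of this Mathieu operator are open [25]. Its bands $e_b(\kappa)$ are therefore isolated, analytic and of period 1. Denote their averages by $\bar e_b$.

In the frame of a lattice moving at velocity $2c\zeta(t)$, the Hamiltonian is $c(p-\zeta)^2+u\cos x$, up to a scalar. Sweep $\zeta$ at constant speed along
$$
0\to\tfrac12\to-\tfrac12\to0,
$$
in a total sweep time $T$. For an odd integer $Q$, pause once for a time $t$ at each value $\zeta=l/Q$ with $|l|<Q/2$, starting with the pause at zero. The net displacement of the lattice vanishes. The propagator of this cycle has the form $C=C'e^{-iHt}$, with $C'$ available.

Apply the adiabatic theorem [26] as $T\to\infty$. On each fixed band, uniformly in $\kappa$, $C$ approaches multiplication by

$$
\exp\Big[-iT\bar e_b-it\sum_le_b(\kappa-l/Q)\Big]. \tag{S5}
$$

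Here we used that the sweep covers the Brillouin zone uniformly. There is no geometric phase, because the path retraces itself. By analyticity, $\sum_le_b(\kappa-l/Q)-Q\bar e_b\to0$ uniformly as $Q\to\infty$.

Thus, for any $b_0$ and $\eta>0$, we can bring $C$ within $\eta$ of a $\kappa$-independent phase $e^{-i\vartheta_b}$ on each of the first $b_0$ bands, in operator norm on their span. We use the same $T$, $t$ and $Q$ on all three axes.

By Dirichlet's theorem, for any integer $k$ there is an integer $1\le j\le k^{3b_0}$ for which all $3b_0$ phases $j\vartheta_b$ are within $2\pi/k$ of multiples of $2\pi$. On these bands, the three-axis propagator obeys
$$
\|C^j-1\|\le3\big(k^{3b_0}\eta+2\pi/k\big).
$$
The bound on $j$ does not depend on the phases, so we may choose $b_0$, then $k$, then $\eta$. Since $C^{j-1}C'=C^je^{iHt}$, we conclude that $e^{iHt}\in\mathcal S$. The same holds for a translated lattice.

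*Step 2: generators.* Let $\mathcal G$ be the group of those $U\in\mathcal S$ with $U^{-1}\in\mathcal S$. By Step 1 it contains the evolution in every available static lattice, for both signs of time. Letting depths tend to zero shows that this includes lattices with any $u_i=0$, and in particular free evolution.

Let $\mathfrak g$ be the set of bounded self-adjoint $Y$ with $e^{itY}\in\mathcal G$ for all real $t$. By the Lie product and commutator formulas, $\mathfrak g$ is a real vector space closed under $i[\cdot,\cdot]$. It is also closed under bounded strong limits and under conjugation by $\mathcal G$. Trotter's formula shows that it contains $\cos(x_i-X)$ for each axis and each $X$.

Fix one axis. Free evolution gives
$$
e^{itcp^2}e^{ix}e^{-itcp^2}=e^{ix}e^{itc(2p+1)} .
$$
Hence $e^{ix}\chi(p)+\mathrm{h.c.}\in\mathfrak g$ for every trigonometric polynomial $\chi$ with arbitrary real frequencies. Every bounded measurable $\chi$ is a bounded almost-everywhere limit of such polynomials, so it is allowed too.

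*Step 3: all periodic unitaries.* Write $p=\kappa+l$, with $\kappa\in[0,1)$ and $l\in\mathbb Z$. Taking $\chi$ supported in $[l,l+1)$ gives the generator
$$
\chi(\kappa+l)\,|l+1\rangle\langle l|+\mathrm{h.c.},
$$
with arbitrary bounded dependence on $\kappa$. Commutators of these produce every finite traceless Hermitian matrix with bounded measurable entries.

A periodic unitary has the form $e^{iY(\kappa)}$, with $Y$ measurable and $\|Y\|\le\pi$. Truncate $Y$ to $|l|\le l_0$, and cancel its trace with a diagonal entry at $l_0+1$. The result lies in $\mathfrak g$. Its exponential converges strongly to $e^{iY}$ as $l_0\to\infty$, because the added entry gives only a phase on a level that recedes to infinity. This proves the lemma. ∎

**Proof of Theorem 1.** On each axis, both $w$ and $f$ have orthonormal lattice translates. Their Bloch components are therefore unit vectors for almost every $\kappa$. A Householder reflection times a phase maps one to the other measurably. The lemma then supplies $F$ and $F'$ to any accuracy.

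Let $\Pi_i$ project onto the translates of $f$ along axis $i$, and take
$$
B=\bigotimes_i\big[\Pi_i+z(1-\Pi_i)\big],
$$
with $z$ a uniformly random $(3N+1)$-th root of unity. Acting on at most $N$ atoms, this averages exactly to $\Pi$. The lemma approximates each of these finitely many unitaries strongly, and hence also their adjoints and tensor powers.

Now make the choices in order.

1. Choose $n$ so that $\sqrt{2\epsilon_n}\le\varepsilon/2$ for all sufficiently narrow $f$.
2. Choose $f$ so narrow that $Nnd\le\varepsilon^2/8$. This is possible because $d\to0$ as the support shrinks.
3. Choose $M$, and then the accuracy of the waveforms, so that the term $O(\Delta)$ is at most $\varepsilon^2/8$.

Equation (6) gives $\mathcal E\le\varepsilon$. ∎

## Supplemental Material S3: Focusing below the barrier

We prove Theorem 2(a) by climbing the vibrational ladder with resonant pulses. This is a standard method of quantum control [27], and related control by depth modulation has been demonstrated in tweezers [28]. We need estimates that are uniform in the depth.

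On one axis, put $\theta=2\pi x/a$ and $h=2\pi/(aP)\propto V^{-1/2}$. In units of the depth,
$$
\hat H=-h^2\partial_\theta^2+v,\qquad v=\sin^2(\theta/2).
$$

**The target.** Choose a real, even, normalized $\hat b\in C_c^\infty(-1,1)$ with $\int|\hat b'|^2\le(1+\delta/2)\pi^2/4$. Such a function exists because $\cos(\pi\xi/2)$ gives exactly $\pi^2/4$. Let $b$ be its Fourier transform, and take $f(x)=\sqrt P\,b(Px)$ on each axis. Cutting $f$ off smoothly inside the cell and normalizing changes it by $O(h^\infty)$. Expanding Eq. (5) gives

$$
nd\le(1+\delta/2+o(1))D_*. \tag{S6}
$$

Fix $\eta>0$ such that $\xi^2<1-4\eta$ on the support of $\hat b$. Let $u_j$ be the real even eigenfunctions of $\hat H$ on the circle, with energies $e_j$ and $u_j(0)>0$. We use three standard facts for $e_j\le1-\eta$.

(i) The Bohr–Sommerfeld expansion [29] reads $e_j=e(I_j)+h^2e^{(2)}(I_j)+O(h^3)$, where $I_j=h(2j+\tfrac12)$. The functions $e$ and $e^{(2)}$ are smooth up to the bottom of the well. The classical frequency $e'$ of the pendulum is positive, and $e''<0$. Consequently $\Omega_j=e_{j+1}-e_j$ obeys
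$$
\Omega_j\ge ch,\qquad ch^2\le\Omega_j-\Omega_{j+1}\le Ch^2 .
$$

(ii) By the semiclassical functional calculus [30], $f$ lies in the span of the $u_j$ with $e_j\le1-3\eta$, up to $O(h^\infty)$. Similarly, if $e_j\le1-2\eta$, then $vu_j$ lies in the span of the levels below $1-\eta$, up to $O(h^\infty)$.

(iii) The $u_j$ are exponentially small in $1/h$ near $\theta=\pm\pi$. The lowest band has exponentially small width and a gap of order $h$. Its Wannier basis is exponentially close, as an isometry, to the translates of $u_0$ cut off to one cell [31].

**The ladder is connected.** We claim that

$$
|\langle u_j|v|u_{j+1}\rangle|\ge ch^5. \tag{S7}
$$

On $[0,\pi]$ define
$$
W(\theta)=\int_0^\theta u_ju_{j+1}\,d\theta'=\frac{h^2}{\Omega_j}\big(u_j'u_{j+1}-u_ju_{j+1}'\big).
$$
It vanishes at both ends. Its interior critical points are the zeros of $u_j$ and $u_{j+1}$. These zeros interlace, which makes the Wronskian positive at each of them. Hence $W\ge0$, and integration by parts gives
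$$
|\langle u_j|v|u_{j+1}\rangle|=2\int_0^\pi v'W\,d\theta ,
$$
with a nonnegative integrand.

The function $h^2u_j'^2+(e_j-v)u_j^2$ has derivative $-v'u_j^2\le0$ on $[0,\pi]$. Its integral over the circle is $2h^2\|u_j'\|^2$, so $u_j(0)^2\ge h^2\|u_j'\|^2/\pi$. By (iii), $u_j$ stays a fixed distance from the constant functions, and Poincaré's inequality gives $\|u_j'\|\ge c$. Therefore $u_j(0)\ge ch$.

Sturm comparison gives $u_j(\theta)\ge u_j(0)\cos(\theta/h)$ on $[0,h]$. On this interval $W\ge ch^2\theta$, and integrating against $v'$ proves Eq. (S7).

**The pulses.** For $j=0,1,\dots$, apply the modulation $\beta\cos(\Omega_jt+\vartheta_j)\,v$. In the rotating-wave approximation it rotates the levels $j$ and $j+1$. Choose its duration to leave the target population in level $j$ and pass the remainder upward. Once all durations are fixed, choose the phases $\vartheta_j$ to give the target relative phases. There are $O(1/h)$ pulses, each lasting $O(1/\beta h^5)$.

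During pulse $j$ only the levels up to $j+1$ are populated. By (i), every other neighboring transition is detuned by at least $ch^2$. A transition over two or more steps from a populated level has frequency at least $\Omega_{j+1}+\Omega_{j+2}=2\Omega_j-O(h^2)$. The diagonal terms are detuned by $\Omega_j$. There are thus no other resonances below $1-\eta$.

Add to the rotating-wave solution its first-order correction, in which each nonresonant term is divided by its detuning. This correction has norm $O(\beta h^{-3})$. By (ii), the corrected function solves the Schrödinger equation with residual $O(\beta^2h^{-3})+O(h^\infty)$.

By (iii), we may cut this function off to one cell. Its translates then have disjoint supports, so the same residual bound holds for every superposition of sites. Duhamel's formula bounds the total error by $O(\beta h^{-9})+O(h^\infty)$, in operator norm on the lowest band. Taking $\beta$ to be a power of $h$ gives any prescribed power-law accuracy in polynomial time.

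This defines $F$. Since $\hat H$, $w$ and $f$ are real, the time-reversed waveform is $F'$, with the same accuracy. We synchronize the axes by waiting in the Wannier state, which costs an exponentially small error.

**The random step.** Let $B$ consist of $F'$, a wait of duration uniformly distributed in $[0,T]$, and $F$. Measure energies from the lowest band. The averaged wait then differs from the lowest-band projector by
$$
O\big(1/(T\times\text{gap})\big)+O(T\times\text{bandwidth}).
$$
Hence $\|\bar B-\Pi\|$ can also be made smaller than any given power of $1/V$ in polynomial time.

Finally, $\|A^2f_{\mathbf R}\|+|\lambda|^2=O(V^2)$ and $n=o(V)$. Taking $M\sim V^7$ and sufficiently accurate waveforms gives $\Delta=O(V^{-2})=o(D_*)$. Equations (S4), (S6) and (6) give the bounds in Theorem 2(a).

The same estimate applies to the sequence stopped during any flash. It shows that the atoms are then in the focused states with probability $1-o(1)$. By (ii) these states lie below the barrier up to $O(h^\infty)$, so the protocol is trapping. ∎

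## Supplemental Material S4: Lower bound for trapped atoms

**Smallest inelastic fraction.** We first show that any unit vectors $\psi_V$ whose weight in $\{H_i>V_i\}$ tends to zero on each axis satisfy

$$
\liminf_{V\to\infty}V\,d[\psi_V]\ge\frac{\pi^2}{4}\sum_i\frac{E_i}{r_i}. \tag{S8}
$$

On one axis, write $\hat H=H_i/V_i=\xi^2+u(x)$, with $\xi=p_i/P_i$ and $u\ge0$. Fix $\eta>0$. Let $Q$ project onto $\hat H\le1$, and $Q'$ onto $\xi^2\ge1+\eta$. Let $\chi(\xi)$ be smooth, vanish for $\xi^2\le1+\eta$, and equal one for $\xi^2\ge1+2\eta$. Then $Z=\chi Q$ obeys
$$
(Q'\hat HQ')Z-Z(\hat HQ)=Q'[u,\chi]Q .
$$
The right side is $O(h)$, because $u$ shifts $\xi$ by at most $h$. The two operators on the left have spectra above $1+\eta$ and below 1, respectively. Solving this Sylvester equation gives $\|Z\|=O(h/\eta)$. The scaled momentum distribution of $\psi_V$ therefore concentrates on the cube $[-1,1]^3$.

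Let $x$ and $x'$ be independent positions drawn from $|\psi_V|^2$. Then
$$
d[\psi_V]=\mathbb E\,\Gamma(x-x'),\qquad \Gamma(r)=\int(1-\cos q\cdot r)\,d\mu .
$$
The function $\Gamma$ has a positive definite Hessian at zero, vanishes nowhere else, and tends to one at infinity. Hence $\Gamma(r)\ge c\min(|r|^2,1)$.

Pass to a subsequence that realizes the lower limit in Eq. (S8), which we may assume finite. There are then centers $x^{(0)}$ with $\mathbb E\min(|x-x^{(0)}|^2,1)=O(1/V)$. The variables $y_i=P_i(x_i-x_i^{(0)})$ thus have tight distributions.

Tightness in both position and momentum implies precompactness in $L^2$ [32]. A further subsequence of the rescaled wave functions converges to a unit vector $b$, whose Fourier transform is supported in the cube. The mixed moments $\langle q_iq_j\rangle$ vanish for $i\ne j$, so Fatou's lemma gives
$$
\liminf V\,d[\psi_V]\ge\sum_i\frac{E_i}{r_i}\,\mathrm{Var}_b(y_i).
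$$
Center $b$ at its mean. Its variances are finite, so $\hat b$ belongs to $H^1$ and vanishes outside the cube. Wirtinger's inequality on $[-1,1]$ gives $\mathrm{Var}_b(y_i)=\int|\partial_i\hat b|^2\ge\pi^2/4$. This proves Eq. (S8).

**Lost purity cannot be restored.** Fix the random choices of the protocol, and let $D$ be the final failure probability of a single atom. With $U_q=e^{-iq\cdot x}$, its state obeys
$$
\dot\rho=-i[H(t),\rho]+\gamma\int\big(U_q\rho U_q^\dagger-\rho\big)\,d\mu .
$$
Consequently

$$
\frac{d}{dt}\mathrm{Tr}\rho^2=-\gamma\int\big\|[\rho,U_q]\big\|_{\rm HS}^2\,d\mu. \tag{S9}
$$

The purity never increases, and its final value is at least $1-2D$. Suppose $D<1/4$. At all times the largest eigenvalue of $\rho$ is then at least $1-2D$, and it exceeds every other eigenvalue by at least $1-4D$. Let $\psi(t)$ be its eigenvector. Evaluating the commutator in the eigenbasis of $\rho$ gives
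$$
\|[\rho,U_q]\|_{\rm HS}^2\ge2(1-4D)^2\big(1-|\langle\psi|U_q|\psi\rangle|^2\big).
$$
Integrating Eq. (S9), we find

$$
D\ge(1-4D)^2\int\gamma(t)\,d[\psi(t)]\,dt. \tag{S10}
$$

Now average over the random choices. Since $D_*\to0$, it suffices to consider sequences along which the mean of $D$ tends to zero. Sample the random choices together with a time drawn with weight $\gamma(t)/n$. In this sampling $D\to0$ in probability. By the trapping condition, the weight of $\rho(t)$ above the barrier also tends to zero in probability, and hence so does that of $\psi(t)$.

Equation (S8) then shows that, with probability tending to one, $n\,d[\psi(t)]\ge(1-\delta/2)D_*$. Inserting this into Eq. (S10) bounds the mean of $D$ below by $(1-\delta)D_*$ for large $V$. This proves Theorem 2(b). ∎
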